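\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\begin{document}

\title{The Typical Exposed Points of Fusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleiner, Moldovanu, Strack, and Whitmeyer characterize Lipschitz-exposed fusions through power diagrams, assuming that the fusion has finite support and that the prior has a density and full support. We remove both assumptions on the prior and show that finite support is typically automatic. For every prior, an open and dense set of continuous objectives is maximized by a fusion that follows one finite power diagram and has affinely independent support in each cell. If the prior vanishes on hyperplanes, the same holds in $C^1$, and it fails in $C^{1,\alpha}$ for every $\alpha>0$. For a prior with a density, the typical objective in the Lipschitz norm exposes a fusion of this form with at most countably many cells.
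\end{abstract}

\section{Introduction}

The fusions of a prior $\mu$ on a compact convex set $X\subseteq\R^n$ are the measures that lie below it in the convex order. They are exactly the distributions of posterior means that a signal can generate \citep{strassen}. A sender whose payoff $u$ depends on the posterior mean therefore maximizes $\int u\dd\nu$ over the set $F_\mu$ of fusions. We ask what the maximizer looks like for a typical $u$.

Our starting point is the main result of \citet[Proposition 2]{kmsw}, henceforth KMSW. For an absolutely continuous prior with full support, they show that a \emph{finitely supported} fusion is the unique maximizer of some Lipschitz objective if and only if it is determined by its support together with a power diagram. The result does not say when a maximizer has finite support. Nor does it guarantee that the support is affinely independent in each cell, which is the multidimensional form of the bi-pooling property of \citet{kms} and \citet{arieli}; their first example shows that this can fail. KMSW ask whether exposed fusions with infinite support also consist of convex cells with affinely independent supports.

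Our first result, Proposition \ref{prop:char} in Section \ref{sec:finite}, extends their characterization to every prior. This only requires allowing the mass on a common face to be shared between cells.

Our main result, Proposition \ref{prop:main} in Section \ref{sec:typical}, turns finite support from a hypothesis into a conclusion. Call a fusion \emph{simplicial} if it moves mass only within the cells of one finite power diagram and has affinely independent support in each cell. For \emph{every} prior, including atomic and singular ones, the objectives with a simplicial maximizer contain an open and dense subset of $C(X)$. The typical continuous objective has no other maximizer. Thus finitely many signals are typically optimal, without any bound on the number of actions or messages.

In Section \ref{sec:strong} we examine stronger norms. In every case listed below, the typical objective has a unique maximizer, the cells are the affine pieces of a single convex function, and the support is affinely independent in (almost) every cell. The question of KMSW thus has a positive answer for typical objectives. What changes with the norm is the number of cells.

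\begin{center}
\begin{tabular}{lll}
\hline
Objectives & Prior & Number of cells\\
\hline
$C(X)$ & arbitrary & finite\\
$L$-Lipschitz, uniform norm & vanishes on hyperplanes & finite\\
$C^1(X)$ & vanishes on hyperplanes & finite\\
Lipschitz, Lipschitz norm & absolutely continuous & at most countable\\
$C^k(X)$, $k\ge2$ & absolutely continuous & can be uncountable\\
\hline
\end{tabular}
\end{center}

\noindent The smoothness threshold is sharp: finite support is not even dense in $C^{1,\alpha}$, for any $\alpha>0$ (Example \ref{ex:sharp}). We do not know whether ``at most countable'' can be improved to ``finite'' in the fourth row. Appendix \ref{app} contains the proofs omitted from the text.

The closest work on infinite supports is \citet{wang}. Using the irreducible components of \citet{dt}, Wang shows that affine independence in almost every component is necessary for extremality, and sufficient when the boundaries of the components are negligible. There may be uncountably many components, and they need not be the cells of a power diagram. \citet[Theorem 8]{dk} treat $C^1$ objectives and priors with a density. They obtain convex cells in which the posterior means are in convex position, but possibly infinite in number. These results cover all extreme points or all $C^1$ objectives, whereas ours give a much finer structure for typical ones. \citet{bgmn} and \citet{bins} fix the number and masses of the atoms, and describe the extreme configurations by hierarchies of power diagrams. Our question, and the use of distance functions as perturbations, are modeled on ergodic optimization, where \citet{contreras} proved for expanding maps that the typical Lipschitz function is maximized on a periodic orbit.

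\subsection{Preliminaries and Notation}

Let $X\subseteq\R^n$ be compact and convex, with nonempty interior and diameter $D$, and let $\mu$ be a Borel probability measure on $X$. We write $\ch A$ for the convex hull of $A$ and $d_A$ for the distance to $A$. Measures are positive and carry the weak topology. Convex functions are finite on $\R^n$. We say that $\mu$ \emph{vanishes on hyperplanes} if it gives mass zero to each of them, as every absolutely continuous measure does.

We write $\lambda\preceq\mu$ if $\int p\dd\lambda\le\int p\dd\mu$ for all convex $p$. The set $F_\mu=\{\lambda:\lambda\preceq\mu\}$ is compact and convex. By \citet{strassen}, $\lambda\preceq\mu$ if and only if $\mu=\int\pi_x\dd\lambda(x)$ for a kernel of probability measures $\pi_x$ with barycenter $x$. Whenever a fusion is given, $(\pi_x)$ denotes such a kernel.

A convex function $p$ is \emph{tight} for $\lambda\in F_\mu$ if $\int p\dd\lambda=\int p\dd\mu$. Jensen's inequality then shows that, for $\lambda$-almost every $x$,
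\begin{equation}\label{eq:jensen}
p(x)=\int p\dd\pi_x,\quad\text{and }p=\ell\ \ \pi_x\text{-a.e.\ for each affine $\ell$ supporting $p$ at $x$.}
\end{equation}

For an \emph{objective} $u\in C(X)$, let $V(u)=\max_{\lambda\in F_\mu}\int u\dd\lambda$, and call the maximizers \emph{solutions}. Some solution is an extreme point of $F_\mu$. If $u_j\to u$ uniformly, then $V(u_j)\to V(u)$, and every limit of solutions for $u_j$ is a solution for $u$. A fusion is \emph{Lipschitz-exposed} if it is the unique solution for some Lipschitz objective.

A \emph{price} for $u$ is a convex function $p$ with $p\ge u$ on $X$ and $\int p\dd\mu=V(u)$. Its \emph{contact set} is $\{x\in X:p(x)=u(x)\}$. The following duality is due to \citet{dm} and \citet{dk}. We include a short proof in the Appendix, since we impose no condition on $\mu$.

\begin{lemma}\label{lem:dual}
Every $L$-Lipschitz objective has an $L$-Lipschitz price. Given any price $p$, a fusion is a solution if and only if it is carried by the contact set and $p$ is tight for it.
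\end{lemma}

Suppose that $p$ is a price, $\nu$ is a solution, and $q\le p$ is convex with $q=p$ $\nu$-almost everywhere. Then $V(u)=\int q\dd\nu\le\int q\dd\mu\le\int p\dd\mu=V(u)$, so
\begin{equation}\label{eq:minorant}
q\text{ is tight for }\nu,\qquad \int q\dd\mu=V(u),\qquad q=p\text{ on }\supp\mu .
\end{equation}

The spaces $C(X)$ and $C^k(X)$ carry their usual norms. For $L>0$, $\Lip_L(X)$ is the set of $L$-Lipschitz functions with the uniform distance. $\Lip(X)$ is the space of all Lipschitz functions, normed by $\norm{u}_\infty$ plus the Lipschitz constant. All these spaces are complete. A property is \emph{typical} if it holds on a countable intersection of open dense sets. The next fact is standard; see \citet{jenkinson} for its analog in ergodic optimization.

\begin{lemma}\label{lem:unique}
In each of these spaces, the typical objective has a unique solution.
\end{lemma}

\section{The Finitely Supported Exposed Points for an Arbitrary Prior}\label{sec:finite}

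A \emph{power diagram} is given by distinct affine functions $\ell_1,\dots,\ell_k$. Its \emph{potential} is $p=\max_i\ell_i$ and its \emph{cells} are $P_i=\{x\in X:\ell_i(x)=p(x)\}$. Writing $\ell_i(x)=|x|^2-|x-s_i|^2+w_i$ recovers the description by sites $s_i$ and weights $w_i$ \citep{aurenhammer}.

\begin{definition}
A fusion $\lambda$ \emph{respects} the diagram if $\lambda=\sum_i\lambda_i$ and $\mu=\sum_i\mu_i$, where $\lambda_i\preceq\mu_i$ are measures on $P_i$. It is \emph{simplicial} if it respects a power diagram for which every set $P_i\cap\supp\lambda$ is affinely independent.
\end{definition}

A simplicial fusion has finite support, with at most $n+1$ atoms in each cell.

\begin{lemma}\label{lem:respect}
A fusion $\lambda$ respects a power diagram if and only if the potential is tight for $\lambda$. If $\mu$ vanishes on hyperplanes, this holds if and only if $\lambda|_P\preceq\mu|_P$ for every cell $P$.
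\end{lemma}

\begin{proof}
The potential is affine on each cell, so it is tight for any fusion that respects the diagram. Conversely, suppose that it is tight. By \eqref{eq:jensen}, $\pi_x(P_i)=1$ for $\lambda$-almost every $x\in P_i$. Let $\lambda_i$ be the restriction of $\lambda$ to $P_i\setminus\bigcup_{j<i}P_j$, and put $\mu_i=\int\pi_x\dd\lambda_i(x)$.

If $\mu$ vanishes on hyperplanes, the sets $P_i\cap P_j$, $i\ne j$, are $\mu$-null. When the potential is tight they are also $\lambda$-null, because $\pi_x(P_i\cap P_j)=1$ for $\lambda$-almost every $x\in P_i\cap P_j$. Hence $\lambda_i=\lambda|_{P_i}$ and $\mu_i=\mu|_{P_i}$. Conversely, if $\lambda|_{P_i}\preceq\mu|_{P_i}$ for all $i$, then $\sum_i\lambda(P_i)=1$, and these restrictions form the required decomposition.
\end{proof}

\begin{proposition}\label{prop:char}
Let $\mu$ be arbitrary, and let $\nu\in F_\mu$ have finite support $S$. Then $\nu$ is Lipschitz-exposed if and only if there is a power diagram that is respected by $\nu$ and by no other fusion carried by $S$.
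\end{proposition}

By Lemma \ref{lem:respect}, this contains Proposition 2 of KMSW. The exposing objective in the proof is theirs.

\begin{proof}
$(\Leftarrow)$ Let $p$ be the potential and $u=p-d_S$. Then $p$ is a price for $u$ with contact set $S$. By Lemmas \ref{lem:dual} and \ref{lem:respect}, $\nu$ is the only solution.

$(\Rightarrow)$ Let $\nu$ be the unique solution for a Lipschitz $u$, and let $p$ be a price. Choose an affine function supporting $p$ at each point of $S$, and let $q$ be their maximum. By \eqref{eq:minorant}, $\nu$ respects the diagram with potential $q$. If $\lambda$ respects it too and is carried by $S$, then $\int u\dd\lambda=\int q\dd\lambda=\int q\dd\mu=V(u)$. Hence $\lambda=\nu$.
\end{proof}

\section{Typical Exposed Fusions}\label{sec:typical}

A uniformly small change of the objective could destroy finite support in two ways. It could spread an atom into an infinite cluster, or it could create support points far from all the old atoms. We first give conditions that rule out both.

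\subsection{Stability of Finite Support}

\begin{definition}
A point of $X$ is \emph{thick} if it is not the barycenter of a nonzero measure $\pi\le\mu$ that is carried by a hyperplane.
\end{definition}

If $\mu$ vanishes on hyperplanes, every point is thick. In general we have the following Lemma, proved in the Appendix.

\begin{lemma}\label{lem:thick}
All points outside some countable union of hyperplanes are thick.
\end{lemma}

Near a thick point, mass can be rearranged subject only to keeping its barycenter. The next Lemma is a uniform relative of the mass-shifting arguments of KMSW.

\begin{lemma}\label{lem:slack}
Let $s$ be thick and $m>0$. For every sufficiently small closed ball $B$ centered at $s$, and every $\lambda\in F_\mu$ with $\lambda(B)\ge m$:
\begin{enumerate}
\item $B\subseteq X$, and every convex function that is tight for $\lambda$ is affine on $B$;
\item if $\lambda$ is extreme, then $\lambda|_B$ has at most $n+1$ support points.
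\end{enumerate}
\end{lemma}

\begin{proof}
There are $\sigma,r_1>0$ such that each probability measure $\pi\le\mu/m$ with barycenter within $r_1$ of $s$ has covariance matrix at least $\sigma I$. Otherwise a weak limit would have barycenter $s$ and singular covariance, and $s$ would not be thick.

Let $B$ have radius at most $\min\{r_1,\sigma/(4D)\}$. Put $\pi=\lambda(B)^{-1}\int_B\pi_x\dd\lambda(x)$. Then $\pi\le\mu/m$, its barycenter $b$ lies in $B$, and its covariance satisfies $\Sigma\ge\sigma I$. For $x\in B$ and $y\in X$, define
\[
h_x(y)=1+(x-b)^\top\Sigma^{-1}(y-b)\ \ge\ \tfrac12 .
\]
Then $h_x\pi$ is a probability measure with barycenter $x$, so $B\subseteq X$. Moreover, any measure $\gamma$ on $B$ with mass $\lambda(B)$ and barycenter $b$ satisfies
\begin{equation}\label{eq:mix}
\int h_x\pi\dd\gamma(x)=\lambda(B)\,\pi .
\end{equation}

Let $p$ be tight. By \eqref{eq:jensen}, $\int_Bp\dd\lambda=\lambda(B)\int p\dd\pi$. By \eqref{eq:mix} with $\gamma=\lambda|_B$, Jensen's inequality $p(x)\le\int p\,h_x\dd\pi$ is therefore an equality for some $x\in B$. An affine function $\ell$ supporting $p$ at this $x$ equals $p$ $\pi$-almost everywhere, since $h_x>0$. For every $x'\in B$ we obtain $\ell(x')\le p(x')\le\int p\,h_{x'}\dd\pi=\ell(x')$. This proves the first part.

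If $\lambda|_B$ has $n+2$ support points, then $B$ contains $n+2$ disjoint sets of positive mass. Some nonzero linear combination $f$ of their indicators satisfies $|f|\le1$, $\int f\dd\lambda=0$ and $\int xf\dd\lambda=0$. By \eqref{eq:mix}, both $(1+f)\lambda$ and $(1-f)\lambda$ are fusions: use the kernel $h_x\pi$ on $B$ and $\pi_x$ elsewhere. Hence $\lambda$ is not extreme.
\end{proof}

\begin{definition}
A Lipschitz objective $u_0$ is \emph{anchored} at a finite set $S$ of thick points if $S$ is the contact set of some price, every solution has support equal to $S$, and $u_0$ is differentiable at each point of $S$.
\end{definition}

Such a set $S$ lies in $\interior X$ by Lemma \ref{lem:slack}. For a ball $B$, let $\frac12B$ be the concentric closed ball of half the radius.

\begin{lemma}\label{lem:stable}
Let $u_0$ be anchored at $S$. There are disjoint closed balls $B_s\subseteq X$ centered at the points $s\in S$, and an open neighborhood $\mathcal N$ of $u_0$ in $C(X)$, such that for every $u\in\mathcal N$:
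\begin{enumerate}
\item some solution is carried by $A=\bigcup_s\frac12B_s$ and has at most $(n+1)|S|$ support points;
\item there are affine functions $\ell_s$ whose maximum $p$ satisfies $\int p\dd\mu=V(u)$ and $p=\ell_s\ge u$ on $B_s$, with $\ell_s=u$ at some point of $\frac12B_s$.
\end{enumerate}
\end{lemma}

If $B_s$ has radius $r$, an affine function that lies above $u$ on $B_s$ and touches it in $\frac12B_s$ has slope at most $4\norm{u}_\infty/r$. Hence, along a uniformly convergent sequence of objectives, the functions $\ell_s$ have convergent subsequences, and part 2 passes to the limit. Part 1 passes to the limit by compactness.

\begin{proof}
The solutions for $u_0$ form a compact set, so there is $m>0$ such that each of them gives mass at least $2m$ to each $s\in S$. Choose disjoint balls $B_s$ to which Lemma \ref{lem:slack} applies with this $m$. Let $p_0$ be a price for $u_0$ with contact set $S$.

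\medskip
\noindent\textbf{Step 1:} \textit{Let Lipschitz objectives $u_j$ converge uniformly to $u_0$, and let $\nu_j$ be a solution for $u_j$. For large $j$, $\nu_j$ is carried by $A$ and $\nu_j(B_s)\ge m$ for all $s$.}

It suffices to show that every subsequence has a further subsequence with this property. We may thus assume that $\nu_j$ converges to a solution for $u_0$. Then $\nu_j(B_s)\ge m$ for large $j$, and $\supp\nu_j$ contains points converging to $s$. Let $p_j$ be a price for $u_j$. By Lemma \ref{lem:slack}, it agrees on $B_s$ with an affine function $\ell_{j,s}$, which touches $u_j$ from above at those points. By the slope bound, we may assume that $\ell_{j,s}$ converges. Its limit $\ell_{0,s}$ touches $u_0$ from above at $s$, so it is the tangent to $u_0$ at $s$.

The price $p_0$ is also affine on $B_s$ and touches $u_0$ from above at $s$. Hence $p_0=\ell_{0,s}$ on $B_s$, and \eqref{eq:minorant} gives $\max_s\ell_{0,s}=p_0$ on $\supp\mu$. Since $p_j\ge\max_s\ell_{j,s}$, there are $\e_j\to0$ with $p_j\ge p_0-\e_j$ on $\supp\mu$. Using the kernel of $\nu_j$, we find for $\nu_j$-almost every $x$ that
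\[
u_j(x)=p_j(x)=\int p_j\dd\pi_x\ge\int p_0\dd\pi_x-\e_j\ge p_0(x)-\e_j .
\]
As $p_0-u_0$ is bounded away from zero on $X\setminus A$, the measure $\nu_j$ is carried by $A$ for large $j$.

\medskip
\noindent\textbf{Step 2:} \textit{Conclusion.}

By Step 1, there is an open neighborhood $\mathcal N$ of $u_0$ such that every solution for every Lipschitz $u\in\mathcal N$ is carried by $A$ and gives mass at least $m$ to each $B_s$. For such $u$, part 1 follows by applying Lemma \ref{lem:slack} to an extreme solution. By the same Lemma, a price for $u$ agrees on $B_s$ with an affine function $\ell_s$, and part 2 follows from \eqref{eq:minorant}. Every other $u\in\mathcal N$ is a uniform limit of Lipschitz members of $\mathcal N$, and both parts pass to the limit.
\end{proof}

Affine independence will come from the following property.

\begin{definition}
A function $u\in C^2(X)$ is \emph{nondegenerate} if, for every affine $\ell$, the set
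\[
\{x\in\interior X:\ \ell(x)=u(x),\ \nabla\ell=\nabla u(x)\}
\]
of points at which $\ell$ is tangent to $u$ is affinely independent.
\end{definition}

\begin{lemma}\label{lem:gibbs}
For each $u\in C^2(X)$, the function $u+v$ is nondegenerate for Lebesgue-almost every polynomial $v$ of degree at most $2n+3$.
\end{lemma}

The proof, given in the Appendix, is the standard transversality count behind the Gibbs phase rule.

\subsection{The Main Result}

\begin{proposition}\label{prop:main}
Let $\mu$ be arbitrary and $E=C(X)$, or let $\mu$ vanish on hyperplanes and $E$ be $C^1(X)$ or $\Lip_L(X)$.
\begin{enumerate}
\item There is an open and dense set $\mathcal U\subseteq E$ in which every objective has a simplicial solution. Near each point of $\mathcal U$, these solutions can be chosen with a constant number of atoms.
\item The typical objective in $E$ has a unique solution, and this solution is simplicial and Lipschitz-exposed.
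\end{enumerate}
\end{proposition}

\begin{proof}
When $E=C(X)$, we may assume that $X=\ch(\supp\mu)$, replacing $\R^n$ by the affine hull of this set; the case of a single point is trivial. Indeed, all fusions are carried by $\ch(\supp\mu)$. Restriction to this set is a bounded linear surjection, hence an open map, so preimages of open dense sets are open and dense. Affine and Lipschitz functions extend to the original space.

Polynomials are dense in $C(X)$ and $C^1(X)$. Those with gradient of norm less than $L$ on $X$ are dense in $\Lip_L(X)$. Let $\mathcal V$ be the union of the neighborhoods $\mathcal N$ of Lemma \ref{lem:stable}, taken over all anchored objectives.

\medskip
\noindent\textbf{Step 1:} \textit{If $X=\ch(\supp\mu)$, then $\mathcal V$ is dense in $C(X)$.}

Let $u$ be $K$-Lipschitz, let $\e\in(0,1)$, and put $C=\norm{u}_\infty+1$. Let $\mathcal Q$ be the set of convex $p$ with $p\ge-C$ on $X$ and $\int p\dd\mu\le C$.

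We first bound $\mathcal Q$ on a compact set $Y\subseteq\interior X$. Each open half-space whose boundary meets $Y$ has positive mass. By lower semicontinuity and compactness, all these masses are at least some $c>0$. A convex function $p$ is at least $p(y)$ on some half-space with $y$ on its boundary. Hence $c\,(p(y)+C)\le2C$ for $p\in\mathcal Q$ and $y\in Y$. Thus the members of $\mathcal Q$, and therefore also their subgradients, are uniformly bounded on compact subsets of $\interior X$.

Now let $Y\subseteq\interior X$ be a closed ball, and let $H\ge0$ bound $\mathcal Q$ on $Y$. Choose $\theta\in(0,1)$ with $\theta(H+C+KD)<\e$. The balls $(1-\theta)x+\theta Y$, $x\in X$, lie in $\interior X$ and have a common radius. By Lemma \ref{lem:thick}, some finite set $T\subseteq\interior X$ of thick points meets all of them. Let $\Lambda$ bound the subgradients of members of $\mathcal Q$ at points of $T$, and define
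\[
u_1=u-\min\{\e,\ (\Lambda+K+1)\,d_T\}.
\]
A price $p$ for $u_1$ belongs to $\mathcal Q$ and satisfies $p\ge u$ on $T$. Let $x\in X\setminus T$. A subgradient at the nearest point of $T$ gives $p(x)\ge u(x)-(\Lambda+K)d_T(x)$. A point $t=(1-\theta)x+\theta y\in T$ with $y\in Y$ gives
\[
u(x)-\theta KD\le u(t)\le p(t)\le(1-\theta)p(x)+\theta H\le p(x)+\theta(H+C),
\]
so $p(x)>u(x)-\e$. Together these yield $p(x)>u_1(x)$. Hence all solutions for $u_1$ are carried by $T$.

Let $S$ be the support of a solution with the fewest atoms, and put
\[
u_0=\max\{u_1-\e,\ p-Md_S^2\}.
\]
Since $p=u_1$ on $S$, we have $\norm{u_0-u_1}_\infty\le\e$ for large $M$. The function $p$ is a price for $u_0$ with contact set $S$. The solutions for $u_0$ are thus the solutions for $u_1$ carried by $S$, and by minimality they all have support $S$. Near $s\in S$ we have $u_0=p-M|\cdot-s|^2$, which is smooth because $p$ is affine there by Lemma \ref{lem:slack}. So $u_0$ is anchored, and $\norm{u_0-u}_\infty\le2\e$.

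\medskip
\noindent\textbf{Step 2:} \textit{If $\mu$ vanishes on hyperplanes, then $\mathcal V\cap E$ is dense in $E$ for $E=C^1(X)$ and $E=\Lip_L(X)$.}

It suffices to approximate a polynomial $u$ in the $C^1$ norm. Choose $c>0$ such that $u-c|\cdot|^2$ is strictly concave on $X$. Let $T\subseteq X$ be finite with $d_T\le\delta$ on $X$, and put
\[
u_1=u-c\,d_T^2=\max_{t\in T}\,\bigl(u-c|\cdot-t|^2\bigr).
\]
A price $p$ for $u_1$ touches each of these strictly concave functions at most once, so its contact set is finite. Let $S$ be the support of a solution with the fewest atoms. By Lemma \ref{lem:slack}, each $s\in S$ is interior and $p$ is affine near $s$. There $u_1$ lies between two smooth functions that agree at $s$, so it is differentiable at $s$. As in Step 1, $u_0=u_1-\delta d_S^2$ is anchored at $S$.

Both the supremum norm and the Lipschitz constant of $u_0-u$ tend to zero with $\delta$. Extend $u_0-u$ to $\R^n$ with the same Lipschitz constant, and let $w$ be a sufficiently fine mollification of it. Then $u+w$ lies in the uniformly open set $\mathcal V$, and $w$ has small $C^1$ norm.

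\medskip
\noindent\textbf{Step 3:} \textit{Every nonempty open set $G\subseteq E$ has a nonempty open subset whose members have simplicial solutions with a common number of atoms.}

By Steps 1 and 2, we may assume that $G$ lies in one neighborhood $\mathcal N$. For $u\in G$, let $N(u)$ be the least number of support points of a solution carried by $A$. This integer is bounded and lower semicontinuous in $u$. It is therefore maximal on a nonempty open subset of $G$, and we may assume that it equals a constant $N$ on $G$.

For $u\in G$, choose a solution $\nu_u$ on $A$ with $N$ atoms, and choose $p_u=\max_s\ell_{u,s}$ as in Lemma \ref{lem:stable}. Since
\begin{equation}\label{eq:chain}
V(u)=\int u\dd\nu_u\le\int p_u\dd\nu_u\le\int p_u\dd\mu=V(u),
\end{equation}
the fusion $\nu_u$ respects the diagram with potential $p_u$, and $p_u=u$ on its support.

By Lemma \ref{lem:gibbs}, $G$ contains a nondegenerate polynomial $u^*$. We claim that, for all $u\in G$ near $u^*$, the atoms of $\nu_u$ in each cell of $p_u$ are affinely independent. Otherwise there are $s\in S$ and $u_j\to u^*$ such that $\ell_{u_j,s}=p_{u_j}=u_j$ on an affinely dependent set of atoms of $\nu_{u_j}$. Pass to a subsequence along which the $N$ atoms, their masses and all the affine functions converge, and along which the dependent set has fixed labels. The limit measure is a solution for $u^*$ carried by $A$. Since $N(u^*)=N$, distinct atoms have distinct limits.

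The limits $\ell_s$ and $p$ therefore satisfy $\ell_s=p=u^*$ on an affinely dependent subset of $A$. Near each point of this subset, $p$ is affine and lies above both $\ell_s$ and $u^*$. Hence $p=\ell_s$ there, and $\ell_s$ is tangent to $u^*$ at that point. This contradicts nondegeneracy.

Let $\mathcal U$ be the union of the open sets obtained in this way. This proves part 1.

\medskip
\noindent\textbf{Step 4:} \textit{Proof of part 2.}

By Lemma \ref{lem:unique}, the typical $u$ lies in $\mathcal U$ and has a unique solution, which must be $\nu_u$. By \eqref{eq:chain}, every fusion that is carried by $\supp\nu_u$ and respects the diagram of $p_u$ is a solution, and so equals $\nu_u$. Proposition \ref{prop:char} shows that $\nu_u$ is Lipschitz-exposed.
\end{proof}

The word ``typical'' cannot be dropped: the first example of KMSW is finitely supported and Lipschitz-exposed, but not simplicial. Such fusions can always be approximated.

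\begin{corollary}
For every $\mu$, each extreme point of $F_\mu$ is a weak limit of simplicial Lipschitz-exposed points.
\end{corollary}

\begin{proof}
These points attain $V(u)$ for a dense set of $u\in C(X)$, so their closed convex hull is $F_\mu$. By Milman's converse to the Krein--Milman Theorem, their closure contains all extreme points.
\end{proof}

\section{Stronger Norms and Infinite Diagrams}\label{sec:strong}

\subsection{The Lipschitz Norm}

Smooth functions are not dense in $\Lip(X)$, so the perturbations used above are no longer available. We nevertheless obtain the same structure if countably many cells are allowed. A \emph{countable power diagram} is given by at most countably many distinct affine functions whose supremum is finite; its cells are defined as before.

\begin{proposition}\label{prop:lip}
Let $\mu$ be absolutely continuous. The typical $u\in\Lip(X)$ has a unique solution $\nu$, and $\nu$ is purely atomic. There is a countable power diagram whose cells cover $\mu$-almost all of $X$ and such that, for each cell $P$, $\nu|_P\preceq\mu|_P$ and $\nu|_P$ has affinely independent support.
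\end{proposition}

The proof is in the Appendix. We add to $u$ finitely many shallow cones, which attract nearly all the mass to their tips. The cones must be adapted to the price, which in turn depends on the cones. We resolve this circularity by a fixed point argument.

\subsection{Smooth Objectives}

Proposition \ref{prop:main} fails as soon as the norm controls a H\"older constant of the gradient.

\begin{example}\label{ex:sharp}
Let $\mu$ vanish on hyperplanes, let $\alpha\in(0,1]$, and let $z$ be an extreme point of $\ch(\supp\mu)$. Consider
\[
u(x)=|x-z|^{1+\alpha}+v(x),
\]
where $\nabla v$ is $\alpha$-H\"older with constant $\kappa<\alpha$. These objectives form an open subset of $C^{1,\alpha}(X)$, and none of them has a finitely supported solution.

Indeed, suppose that $\nu$ is one, and let $p$ be a price. By Lemma \ref{lem:slack}, $p$ agrees near each atom $x$ with the tangent $\ell_x$ to $u$ at $x$. Since $z\in\supp\mu$, \eqref{eq:minorant} gives $\ell_x(z)=p(z)\ge u(z)$ for some atom $x$. Here $x\neq z$, because an atom of $\nu$ at the extreme point $z$ would also be an atom of $\mu$. But direct computation gives $u(z)-\ell_x(z)\ge(\alpha-\kappa)|x-z|^{1+\alpha}>0$.
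\end{example}

In $C^k(X)$ with $k\ge2$, countability fails as well: on the open set of objectives with positive definite Hessian, the solution is $\mu$ itself. Affine independence in the cells of a single convex function still holds.

\begin{proposition}\label{prop:smooth}
For $k\ge2$, the typical $u\in C^k(X)$ is nondegenerate. Let $u$ be nondegenerate, let $\mu$ be absolutely continuous, and let $p$ be a price. Then the solution $\nu$ is unique, and $\nabla p$ has the same law under $\nu$ and $\mu$. For almost every value $g$ of $\nabla p$, the conditional laws $\nu_g$ and $\mu_g$ are carried by the convex cell $\{x\in X:g\in\partial p(x)\}$, they satisfy $\nu_g\preceq\mu_g$, and $\nu_g$ has affinely independent support.
\end{proposition}

The set of objectives in this Proposition does not depend on the prior. On it, the convex position obtained by \citet[Theorem 8]{dk} improves to affine independence.

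\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proofs of the Auxiliary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $\lambda$ range over probability measures on $X$ and $q$ over convex functions. The minimax theorem gives
\[
V(u)=\max_\lambda\inf_q\Bigl[\int(u-q)\dd\lambda+\int q\dd\mu\Bigr]
=\inf_q\Bigl[\max_X(u-q)+\int q\dd\mu\Bigr]=\inf_{q\ge u}\int q\dd\mu .
\]
If $q\ge u$ on $X$, then $x\mapsto\min_{y\in X}\{q(y)+L|x-y|\}$ is convex and $L$-Lipschitz, and lies between $u$ and $q$ on $X$. By the Arzel\`a--Ascoli Theorem, the infimum is attained by an $L$-Lipschitz function. The second assertion is the equality case of $\int u\dd\lambda\le\int p\dd\lambda\le\int p\dd\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Fix a monomial $\phi$ and an integer $m\geq1$. The objectives having two solutions whose integrals of $\phi$ differ by at least $1/m$ form a closed set. For each solution $\nu$ for $u+t\phi$, the number $\int\phi\dd\nu$ is a subgradient at $t$ of the convex function $t\mapsto V(u+t\phi)$. This function is differentiable outside a countable set, so the closed set has empty interior. (In $\Lip_L(X)$, apply this to the dense set of $u$ with Lipschitz constant less than $L$.) Since monomials separate measures on $X$, the Lemma follows.
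\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
Call an affine subspace $F$ \emph{spanned} if $\mu(F)>0$ and $\mu|_F$ is not carried by a proper affine subspace of $F$. For such $F$, the numbers $\mu(F\setminus F')$ are bounded away from zero as $F'$ ranges over affine subspaces not containing $F$. This is clear if $F$ is a point. Otherwise it holds because mass is upper semicontinuous on the compact set of hyperplanes of $F$ that meet $X$, and so has a maximum smaller than $\mu(F)$.

The indicators of the spanned subspaces of a given dimension thus form a discrete family in the separable space $L^1(\mu)$. Hence there are countably many spanned subspaces. If $0\ne\pi\le\mu$ is carried by a hyperplane, the affine hull of $\supp\pi$ is spanned, has dimension less than $n$, and contains the barycenter of $\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
Let $\Pi$ be the space of polynomials of degree at most $2n+3$. Its members can take any prescribed values and gradients at $k\le n+2$ distinct points $x_1,\dots,x_k$: use sums of affine multiples of $\prod_{j\ne i}|x-x_j|^2$.

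An affinely dependent set contains $k$ distinct points, $3\le k\le n+2$, with $x_k=\sum_{i<k}\beta_ix_i$ and $\sum_{i<k}\beta_i=1$. Fix $k$. The data $(x_1,\dots,x_{k-1},\beta,\ell)$, with $\ell$ affine and $x_1,\dots,x_k$ distinct and interior, form a manifold of dimension
\[
n(k-1)+(k-2)+(n+1)=k(n+1)-1 .
\]
Tangency of $\ell$ to $u+v$ at all $k$ points is a system of $k(n+1)$ equations of class $C^1$ in these data and $v$. Its derivative in $v$ is onto. The solutions therefore form a $C^1$ manifold of dimension $\dim\Pi-1$, whose projection to $\Pi$ is Lebesgue-null.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lip}}

We first need one more Lemma.

\begin{lemma}\label{lem:diff}
Let $\mu$ be absolutely continuous and let $p$ be tight for $\lambda$. For $\lambda$-almost every $x$, the function $p$ is differentiable at $x$ and $\nabla p=\nabla p(x)$ holds $\pi_x$-almost everywhere.
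\end{lemma}

\begin{proof}
The function $p$ is differentiable $\mu$-almost everywhere, and hence $\pi_x$-almost everywhere for $\lambda$-almost every $x$. By \eqref{eq:jensen}, each subgradient at such an $x$ equals $\nabla p$ $\pi_x$-almost everywhere. So there is only one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
All points are thick, since $\mu$ vanishes on hyperplanes.

\medskip
\noindent\textbf{Step 1:} \textit{Let $u$ be $L$-Lipschitz and $\e,\eta>0$. There are a finite set $Z$ and an $\e$-Lipschitz $v$ with $\norm{v}_\infty\le\e$ such that every solution for $u+v$ gives mass more than $1-\eta$ to $Z$.}

Let $\mathcal C$ be the set of convex $(L+\e)$-Lipschitz functions $p$ with $\int p\dd\mu=0$. It is convex, and compact under locally uniform convergence. Write $\norm{p}$ for the maximum of $|p|$ on $\{d_X\le1\}$. For $\rho\in(0,1]$, define
\[
\Delta_\rho(p,x)=\max_{|e|=1}\frac{p(x+\rho e)+p(x-\rho e)-2p(x)}{\rho}\ \ge 0.
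\]
This is continuous in $(p,x)$. It decreases as $\rho\downarrow0$, with limit zero if $p$ is differentiable at $x$. The pairs $(p,\lambda)\in\mathcal C\times F_\mu$ with $p$ tight for $\lambda$ form a compact set. By Lemma \ref{lem:diff} and Dini's Theorem, $\int\Delta_\rho(p,\cdot)\dd\lambda\to0$ uniformly on this set. By Markov's inequality, we can fix $\rho$ such that
\begin{equation}\label{eq:dini}
\lambda\bigl(\{x:\Delta_\rho(p,x)>\e/4\}\bigr)<\eta\quad\text{for all such pairs.}
\end{equation}

Put $\tau=\e\rho/8$. Let $\mathcal K$ be the compact set of pairs $(p,z)\in\mathcal C\times X$ such that $z$ minimizes $p-u$ on $X$ and $\Delta_\rho(p,z)\le\e/4$. Choose finitely many $(p_j,z_j)\in\mathcal K$ such that the open sets $\{(p,x):\norm{p-p_j}+\e|x-z_j|<\tau\}$ cover $\mathcal K$. Let $Z$ be the set of the points $z_j$, and define
\[
v_p(x)=\max\Bigl\{0,\ \max_j\bigl(\tau-\norm{p-p_j}-\e|x-z_j|\bigr)\Bigr\}.
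\]
Each $v_p$ is $\e$-Lipschitz with $0\le v_p\le\e$. The map $p\mapsto v_p$ is continuous into $C(X)$, and $v_p(x)>0$ whenever $(p,x)\in\mathcal K$.

We claim that $\norm{p-p_j}<\tau$ implies
\begin{equation}\label{eq:ekeland}
(p-u)(x)\ge(p-u)(z_j)-\tfrac{\e}{2}|x-z_j|\quad\text{for all }x\in X .
\end{equation}
Since $z_j$ minimizes $p_j-u$, it is enough to prove this with $p-p_j$ in place of $p-u$. Write $z=z_j$ and $x=z+te$ with $|e|=1$ and $t>0$. If $t\ge\rho$, the inequality follows from $2\tau\le\e t/2$. If $t<\rho$, convexity gives
\begin{align*}
\frac{p(x)-p(z)}{t}&\ge\frac{p(z)-p(z-\rho e)}{\rho}\ge\frac{p_j(z)-p_j(z-\rho e)}{\rho}-\frac\e4\\
&\ge\frac{p_j(z+\rho e)-p_j(z)}{\rho}-\frac\e2\ge\frac{p_j(x)-p_j(z)}{t}-\frac\e2 .
\end{align*}
This proves \eqref{eq:ekeland}.

Assign to each $p\in\mathcal C$ the set of $q\in\mathcal C$ that minimize $\max_X(u+v_p-q)$. By Lemma \ref{lem:dual}, each minimizer is a price for $u+v_p$ up to an additive constant. This correspondence has nonempty convex values and a closed graph, on a compact convex subset of a locally convex space. By the fixed point theorem of \citet{glicksberg}, it has a fixed point $p$. Put $v=v_p$. Then $p$ is tight for every solution for $u+v$, and every solution is carried by the minimizers of $p-u-v$.

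Let $x\notin Z$ be such a minimizer. Suppose that $v(x)>0$, and let $j$ attain the maximum in its definition. Then $\norm{p-p_j}<\tau$ and $v(z_j)\ge v(x)+\e|x-z_j|$. Together with \eqref{eq:ekeland}, this gives $(p-u-v)(z_j)<(p-u-v)(x)$, a contradiction. Hence $v(x)=0$, and so $(p,x)\notin\mathcal K$. As $v\ge0$, the point $x$ also minimizes $p-u$. It follows that $\Delta_\rho(p,x)>\e/4$, and \eqref{eq:dini} completes the step.

\medskip
\noindent\textbf{Step 2:} \textit{The typical objective has a unique and purely atomic solution.}

Let $u+v$ and $Z$ be as in Step 1. Let $u_j\to u+v$ uniformly, with extreme solutions $\nu_j$ converging to $\nu$. For each atom $z\in Z$ of $\nu$, choose a ball $B_z$ as in Lemma \ref{lem:slack} with $m=\nu(\{z\})/2$, taking these balls disjoint. Then $\liminf_j\nu_j(B_z)\ge\nu(\{z\})$, so $\nu_j|_{B_z}$ has finite support for large $j$. Thus the atoms of $\nu_j$ eventually have total mass more than $1-\eta$.

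By compactness of $F_\mu$, the same holds for all extreme solutions for all objectives near $u+v$. It therefore holds on an open dense subset of $\Lip(X)$. Intersect these sets over $\eta=1/2,1/3,\dots$ and use Lemma \ref{lem:unique}.

\medskip
\noindent\textbf{Step 3:} \textit{The typical objective does not agree with an affine function on any affinely dependent set of atoms of its solution.}

Let $\mathcal B_m$ be the set of $u\in\Lip(X)$ that agree with an affine function of slope at most $m$ on an affinely dependent set of atoms of some solution, where these atoms have masses and mutual distances at least $1/m$. There are at most $m$ such atoms, and all conditions pass to limits, so $\mathcal B_m$ is closed. It remains to show that $\mathcal B_m$ has empty interior. By Lemma \ref{lem:unique}, it suffices to approximate from outside $\mathcal B_m$ an objective $u$ with a unique solution $\nu$.

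Let $W$ be the finite set of atoms of $\nu$ with mass at least $1/m$. They are isolated in $\supp\nu$ by Lemma \ref{lem:slack}. Choose a polynomial $\phi$ that agrees with no affine function on any affinely dependent subset of $W$. This only requires $\phi|_W$ to avoid finitely many proper subspaces of $\R^W$. Fix $\e>0$, write $d=d_{\supp\nu}$, and put
\[
u_t=u-\e d+t\phi .
\]
As $t\downarrow0$, any solutions $\nu_t$ for $u_t$ converge to $\nu$, the unique solution for $u-\e d$. Comparing $\nu_t$ with $\nu$ gives
\[
\e\int d\dd\nu_t\le t\int\phi\dd(\nu_t-\nu)=o(t).
\]

Suppose that $u_t\in\mathcal B_m$ along a sequence $t\downarrow0$, as witnessed by atoms $x_i^t$ of $\nu_t$. Along a subsequence they converge to distinct points $x_i$ that form an affinely dependent set $J\subseteq W$. Because $x_i$ is isolated in $\supp\nu$, for small $t$ we have
\[
|x_i^t-x_i|=d(x_i^t)\le m\int d\dd\nu_t=o(t).
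\]
Hence $(u+t\phi)|_J$ is within $o(t)$ of the linear space of restrictions of affine functions to $J$. This space then contains $u|_J$, and therefore also $\phi|_J$, contrary to the choice of $\phi$. So $u_t\notin\mathcal B_m$ for small $t$. Since $\e$ is arbitrary, the step follows.

\medskip
\noindent\textbf{Step 4:} \textit{Construction of the diagram.}

Let $u$ have the properties in Steps 2 and 3, with solution $\nu$ and price $p$. By Lemma \ref{lem:slack}, $p$ is affine near each atom. Let $\ell_1,\ell_2,\dots$ be the distinct affine functions obtained in this way. Their supremum is at most $p$ and equals $p$ at the atoms, so it is tight for $\nu$ by \eqref{eq:minorant}. As $\nu$ is carried by the cells $P_i$, the proof of Lemma \ref{lem:respect} applies unchanged. It shows that the cells carry $\mu$ and that $\nu|_{P_i}\preceq\mu|_{P_i}$. Finally, $u=\ell_i$ at the atoms in $P_i$, so these atoms are affinely independent by Step 3.
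\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}

\begin{proof}
Consider the functions to which some affine function is tangent on an affinely dependent set of at most $n+2$ points, at distance at least $1/m$ from each other and from the boundary of $X$. They form a closed subset of $C^k(X)$, which has empty interior by Lemma \ref{lem:gibbs}. Taking the union over $m$ shows that nondegeneracy is typical.

Let $\nu$ be any solution for a nondegenerate $u$. By Lemma \ref{lem:diff}, its kernel preserves the value of $\nabla p$. Hence $\nabla p$ has the same law under $\nu$ and $\mu$, and $\mu_g=\int\pi_x\dd\nu_g(x)$ for almost every $g$. In particular, $\nu_g\preceq\mu_g$. The boundary of $X$ is $\nu$-null, because it is $\mu$-null and carries $\pi_x$ whenever it contains $x$.

At an interior contact point with $\nabla p=g$, the affine function of slope $g$ that supports $p$ is tangent to $u$. So $\nu_g$ is carried by an affinely independent set that depends only on $u$, $p$ and $g$. Its barycenter is that of $\mu_g$. This determines $\nu_g$ for almost every $g$, and hence determines $\nu$.
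\end{proof}

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2023)]{arieli}
I.~Arieli, Y.~Babichenko, R.~Smorodinsky, and T.~Yamashita.
Optimal persuasion via bi-pooling.
\emph{Theoretical Economics}, 18(1):15--36, 2023.

\bibitem[Aurenhammer(1987)]{aurenhammer}
F.~Aurenhammer.
Power diagrams: properties, algorithms and applications.
\emph{SIAM Journal on Computing}, 16(1):78--96, 1987.

\bibitem[Bourne et~al.(2026)]{bgmn}
D.~P. Bourne, T.~O. Gallou\"et, Q.~M\'erigot, and A.~Natale.
Semi-discrete convex order and Laguerre tessellation fitting.
arXiv:2606.29913, 2026.

\bibitem[Contreras(2016)]{contreras}
G.~Contreras.
Ground states are generically a periodic orbit.
\emph{Inventiones Mathematicae}, 205:383--412, 2016.

\bibitem[De~March and Touzi(2019)]{dt}
H.~De~March and N.~Touzi.
Irreducible convex paving for decomposition of multidimensional martingale transport plans.
\emph{Annals of Probability}, 47(3):1726--1774, 2019.

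\bibitem[Dworczak and Kolotilin(2024)]{dk}
P.~Dworczak and A.~Kolotilin.
The persuasion duality.
\emph{Theoretical Economics}, 19(4):1701--1755, 2024.

\bibitem[Dworczak and Martini(2019)]{dm}
P.~Dworczak and G.~Martini.
The simple economics of optimal persuasion.
\emph{Journal of Political Economy}, 127(5):1993--2048, 2019.

\bibitem[Glicksberg(1952)]{glicksberg}
I.~L. Glicksberg.
A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points.
\emph{Proceedings of the American Mathematical Society}, 3(1):170--174, 1952.

\bibitem[Jenkinson(2019)]{jenkinson}
O.~Jenkinson.
Ergodic optimization in dynamical systems.
\emph{Ergodic Theory and Dynamical Systems}, 39(10):2593--2618, 2019.

\bibitem[Kleiner et~al.(2021)]{kms}
A.~Kleiner, B.~Moldovanu, and P.~Strack.
Extreme points and majorization: Economic applications.
\emph{Econometrica}, 89(4):1557--1593, 2021.

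\bibitem[Kleiner et~al.(2024)]{kmsw}
A.~Kleiner, B.~Moldovanu, P.~Strack, and M.~Whitmeyer.
The extreme points of fusions.
arXiv:2409.10779, 2024.

\bibitem[Strassen(1965)]{strassen}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Annals of Mathematical Statistics}, 36(2):423--439, 1965.

\bibitem[Wang(2026)]{wang}
X.~Wang.
Convex order and moment persuasion.
arXiv:2609.13696, 2026.

\bibitem[Whitmeyer(2026)]{bins}
M.~Whitmeyer.
Bins.
arXiv:2609.27888, 2026.

\end{thebibliography}

\end{document}
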